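# Magnetic Field Scaling in the Mean-Field Spin Glass without the Parisi-Toulouse Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field dependence of the remanent susceptibility of the Sherrington-Kirkpatrick model is studied in the entire spin-glass phase. The Parisi-Toulouse relations for the overlaps, known to fail as equalities, are proved to hold as inequalities: every equilibrium overlap lies between the two values obtained by projection on the de Almeida-Thouless (AT) line. Bounds in the opposite direction are also derived. They confine the field-cooled susceptibility between explicit functions of the field alone, and the zero-field-cooled susceptibility between explicit functions of the temperature alone. It follows that scaling with $h=H/H_{AT}(T)$ becomes exact as $T\to T_g$, with scaling function $1-h^{4/3}$. It fails as $T\to0$, where the normalized remanent susceptibility vanishes as $T^{h^2}$.

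## I. Introduction

The response to a magnetic field is a basic test of any theory of spin glasses. In the Sherrington-Kirkpatrick (SK) model [1], the ordered phase survives up to the AT line [2], while the droplet picture [3] allows no such line. To use this difference, one must know what mean-field theory predicts at finite fields, including fields and temperatures far from the critical point.

Zotev and Orbach [4] argued that the remanent susceptibility scales with $H/H_{AT}(T)$, and observed such scaling in Cu:Mn. They used the Parisi-Toulouse (PaT) approximation [5] in its dynamical form [6]. In this approximation the field-cooled quantities depend only on $H$, and the zero-field-cooled quantities only on $T$. They added two assumptions suggested by their data: a linear relation between susceptibility and correlation, and a power law for the minimum overlap.

The PaT approximation is not exact. Crisanti, Rizzo and Temesvári [7] found violations of each of its relations in a fifteenth-order expansion about the critical point. Resummation suggests that the violations are small, but the series diverge and provide no error bound. Rigorous results are more recent. Lopatto proved replica symmetry up to the AT line [8], and showed that below it the overlaps fill an interval [9,10]. Chen obtained low-temperature estimates in zero field [11]. Pei proved the $H^{2/3}$ law for the minimum overlap as $H\to0$ at fixed $T$, with an amplitude expressed through the unknown zero-field solution [12].

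Here we locate both ends of the overlap interval, and bound both susceptibilities, at every point of the spin-glass phase. The bounds have the separated form of the PaT approximation and involve only one-dimensional Gaussian integrals. To our knowledge, no such bounds have been proved before. They allow the scaling question to be answered without the three assumptions of Ref. [4].

Section II gives the background and states the results. Section III.A describes the shape of the local response. The field-cooled and zero-field-cooled bounds are proved in Secs. III.B and III.C, and the scaling laws in Sec. III.D. Section IV concludes.

## II. Theoretical background and scaling results

We consider the Ising SK model in a uniform field $H\ge0$, with $T_g=1$, $\beta=1/T$ and $\tau=1-T$. Let $\mu$ be the Parisi overlap distribution, and let $q_{min}$ and $q_{EA}$ be the ends of its support. As in Ref. [4], the susceptibilities are

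$$\chi_{FC}=\beta\Big[1-\int q\,d\mu(q)\Big],\qquad \chi_{ZFC}=\beta(1-q_{EA}).\tag{1}$$

Our results concern these static quantities. Their identification with measured responses belongs to the theory of aging [6] and is not proved here. The normalized remanent susceptibility is

$$S(T,h)=\frac{\chi_{FC}(T,H)-\chi_{ZFC}(T,H)}{\chi_{FC}(T,0)-\chi_{ZFC}(T,0)},\qquad h=\frac{H}{H_{AT}(T)}.\tag{2}$$

The assumptions of Ref. [4] give $S=1-h^{2/3}$.

Let $Z$ be a standard Gaussian variable with density $\phi$, and put $X=H+\sqrt q\,Z$. The replica-symmetric overlap $q_{RS}(T,H)$ is the unique positive root [13] of the first relation below. The second relation says that this root is marginal or unstable:

$$q=\langle\tanh^2\beta X\rangle,\qquad \beta^2\langle\operatorname{sech}^4\beta X\rangle\ge1.\tag{3}$$

At fixed $q$ the first average increases with $\beta$ and $H$, so $q_{RS}$ does too. Let $H_{AT}(T)$ and $T_{AT}(H)$ be the largest field and the largest temperature at which Eq. (3) holds. The PaT overlaps are

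$$q^{PaT}_{min}(H)=q_{RS}(T_{AT}(H),H),\qquad q^{PaT}_{EA}(T)=q_{RS}(T,H_{AT}(T)).$$

We need two more reference overlaps. For $H>0$ and $0<q<1$, define

$$f_L(x)=\tanh(c_Lx),\qquad f_G(x)=\operatorname{erf}(c_Gx),\qquad \langle f_L(X)^2\rangle=\langle f_G(X)^2\rangle=q.\tag{4}$$

The last condition fixes $c_L,c_G>0$. Let $q_G(H)$ be the largest $q$ for which $\langle f_G'(X)^2\rangle=1$. It exists because this average tends to $0$ as $q\to0$ and diverges as $q\to1$. Next, define $q_N(T)$ by eliminating $v>0$ from

$$T^2=\langle\operatorname{sech}^4(v+\sqrt vZ)\rangle,\qquad q_N=\langle\tanh^2(v+\sqrt vZ)\rangle.\tag{5}$$

This Gaussian, with equal mean and variance, is familiar from the Nishimori line [14].

**Main result.** For all $0<T<1$ and $0<H<H_{AT}(T)$,

$$q^{PaT}_{min}(H)\le q_{min}(T,H)\le q_G(H),\tag{6}$$

$$q_N(T)\le q_{EA}(T,H)\le q^{PaT}_{EA}(T).\tag{7}$$

Equation (7) also holds at $H=0$. The two PaT bounds are attained on the AT line.

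Equation (7) bounds $\chi_{ZFC}$ by functions of $T$ alone. For the field-cooled quantities, put $a=H/q$ and $\delta=\langle X(f_G-f_L)\rangle$, and let $M$ be the equilibrium magnetization. We shall prove

$$\min_q\big[\langle f_L'\rangle-(a^2-1/q)_+\,\delta\big]\le\chi_{FC}\le\max_q\big[\langle f_L'\rangle+\delta/q\big],\tag{8}$$

$$\min_q\langle f_L\rangle\le M\le\max_q\big[\langle f_L\rangle+a\delta\big].\tag{9}$$

Here $q$ runs over the interval in Eq. (6), so these bounds depend on $H$ alone. Equations (7) and (8) together bound the remanent susceptibility in the whole phase.

The bounds have simple limits. In a weak field, with $p=(3H^2/4)^{1/3}$, both sides of Eq. (8) are $1+O(p^2)$. More precisely,

$$q_{min}=b^{-2/3}p\,[1+O(p)],\qquad 1-\chi_{FC}=b^{2/3}p^2[1+O(p)],\qquad \frac\pi4\le b\le1,\tag{10}$$

where $b=b(T,H)$ is defined in Sec. III.A. The amplitude of $1-\chi_{FC}$ therefore stays within 15% of its PaT value at all temperatures. In a strong field, the ratio of the two sides of Eq. (8) tends to one, and

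$$\chi_{FC}=2\phi(H)[1+o(1)],\qquad \frac8\pi+o(1)\le\frac{1-q_{min}}{\phi(H)^2}\le\frac83+o(1).\tag{11}$$

The errors in Eqs. (10) and (11) are uniform in $T$ within the spin-glass phase.

Near $T_g$ the two sides of Eq. (7) differ only by $O(\tau^4)$. Uniformly in $H<H_{AT}(T)$,

$$\chi_{ZFC}=1-\tau^2+O(\tau^3)\quad(T\to1),\qquad \frac32+o(1)\le\frac{\chi_{ZFC}}T\le2\quad(T\to0).\tag{12}$$

The resulting scaling laws are

$$S(T,h)=1-h^{4/3}+O(\tau)\qquad\text{uniformly in }0\le h<1,\tag{13}$$

$$S(T,h)=\sqrt{\frac2\pi}\left(\frac{3\sqrt{2\pi}}4\,T\right)^{h^2}[1+o(1)]\qquad\text{as }T\to0\text{ at fixed }0<h<1.\tag{14}$$

The leading terms in Eqs. (13) and (14) can be obtained formally from the PaT approximation, and the first also from the series of Ref. [7]. Here they are proved for the exact solution.

## III. Derivations and analysis

We first collect the known facts that will be used. Primes denote $x$ derivatives, $t_a=\tanh ax$, and monotonicity is meant in the weak sense.

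Put $\gamma(s)=\beta\mu([0,s])$. The local magnetization $f(s,x)$ and the local field $X_s$ obey

$$\partial_sf+\tfrac12f''+\gamma ff'=0,\quad f(1,x)=t_\beta;\qquad dX_s=\gamma f\,ds+dB_s,\quad X_0=H,\tag{15}$$

where $B$ is Brownian motion. All $x$ derivatives of $f$ are bounded, and they converge uniformly when $\gamma$ is approximated by increasing step functions [15].

On the support of $\mu$ one has $\langle f^2\rangle=s$ and $\langle f'^2\rangle\le1$. Moreover, $d\langle f^2\rangle/ds=\langle f'^2\rangle$ is continuous in $s$ (see Ref. [15], or Sec. 2 of Ref. [10]). Hence $\mu$ is not a point mass when the inequality in Eq. (3) is strict [16]. Lopatto's theorems, at present preprints, state that the support is then a nondegenerate interval $[q_{min},q_{EA}]\subset[0,1)$, with $q_{min}=0$ exactly when $H=0$ [9,10]. Therefore

$$\langle f(s,X_s)^2\rangle=s,\qquad\langle f'(s,X_s)^2\rangle=1,\qquad q_{min}\le s\le q_{EA}.\tag{16}$$

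At $s=q_{EA}$ the response is $f=t_\beta$, but the field distribution is unknown. At $s=q_{min}$ the field is $H+\sqrt sZ$, but the response is unknown. Itô's formula shows that $\langle f\rangle$ is constant and $d\langle f'\rangle/ds=-\gamma\langle f'^2\rangle$. With $M=f(0,H)$, this gives

$$M=\langle f\rangle,\qquad\chi_{FC}=\langle f'\rangle\qquad\text{at }s=q_{min}.\tag{17}$$

In particular, $\chi_{FC}(T,0)=1$.

We also need the motion of a fixed quantile $x$ of $|\eta+\sqrt sZ|$. Differentiation of the distribution function gives

$$\partial_\eta x=t_a,\qquad\partial_sx=\tfrac12(x/s-at_a),\qquad a=\eta/s.\tag{18}$$

As a first application, let $\dot q=\partial q_{RS}/\partial H$. Equations (3) and (18), with $f=t_\beta$, give

$$\dot q\,[1-\langle Xff'\rangle/q]=(2-a\dot q)\langle ff't_a\rangle.$$

Since $xf'<f$ for $x>0$, we have $0<a\dot q<2$. All quantiles of $|X|$ thus increase strictly with $H$. The inequality in Eq. (3) is therefore strict for every $H<H_{AT}(T)$, and Eq. (16) applies there.

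### A. Shape of the local response

Shape inequalities for the Parisi equation are central to Refs. [9,10]. In particular, Ref. [10] compares $f'$ with Gaussian and $\operatorname{sech}^2$ profiles of equal curvature, and contains the bounds on $z$ and $f'$ in Eq. (23). We derive the forms needed here.

Let $f$ be smooth and odd, with $f'>0$ and $f(\infty)=1$. Write $f=\operatorname{erf}(u/\sqrt2)$ and define

$$z=-\frac{f''}{f'},\quad R=\frac{f'}f,\quad W=zR,\quad n=\Big(\ln\frac zf\Big)',\quad j=-\frac{u''}{u'}=z-uu'.$$

These functions satisfy

$$z'=zn+W,\qquad W'=W(n-z),\qquad R'=-W-R^2.$$

Put $\lambda=f'(0)$, $k^2=W(0)/2$ and $b=k^2/\lambda^2$. We call $f$ *admissible* if

$$j\ge0,\qquad0\le n\le z/2\qquad(x>0).\tag{19}$$

This property is unchanged by a rescaling of $x$.

Both functions in Eq. (4) are admissible. For $u=x$ we have $j=0$, $z=x$ and $n=(1-xR)/x$, with $e^{-x^2/2}\le xR\le1$. For $f=\tanh x$ we have $n=0$, and $j\ge0$ is the classical ordering of the normal and logistic laws [17]. To check it, put $I=2\phi(u)$. The sign of $j$ is that of $G=2fI-u(1-f^2)$. The derivative $d^2G/du^2=2I(f-2uI)$ is first negative and then positive. Since $G$ vanishes at zero and at infinity, $G\ge0$.

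We now show that *the solution of Eq. (15) is admissible for every $s$*. First take $\gamma$ to be a positive increasing step function, with $\gamma\le\beta$. Introduce

$$\mathcal D=-\partial_s-\tfrac12\partial_x^2-(\gamma f-z)\partial_x,\qquad\mathcal D_1=\mathcal D-(R+n)\partial_x.$$

Equation (15) gives

$$\mathcal Df=zf',\qquad\mathcal Dz=2\gamma zf',\qquad\mathcal D\ln(z/f)=\tfrac12n^2+Rn-W+2\gamma f'.$$

Set $y=z-2\gamma f$ and $\ell=y/2-n$. Between the jumps of $\gamma$, differentiation yields

$$\begin{aligned}
\mathcal Dy&=0,\\
\mathcal D_1n&=(\gamma f'-zn-3W-R^2)\,n+Wy,\\
\mathcal D_1\ell&=-(2W+R^2)\,\ell+zn^2/2,\\
\mathcal Dj&=(\gamma f'-2u'^2+uu'j)\,j+\gamma zf'.
\end{aligned}\tag{20}$$

All four functions vanish at $x=0$ and are nonnegative for $x>0$ at $s=1$. When $s$ decreases through a jump, $n$ and $j$ are unchanged, while $y$ and $\ell$ increase. The maximum principle, applied to the equations in the order shown, keeps all four nonnegative. It also gives $y\le2(\beta-\gamma)$, and hence $z\le2\beta$.

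The hypotheses of the maximum principle hold on the half-line. Differentiation of the Feynman-Kac formula for $f'$ gives $|\partial_x^if'|\le C_if'$, because $\operatorname{sech}^2$ has this property and the drift has bounded derivatives. Thus $z$ and its derivatives are bounded. So is $n$, since $z/f\ge2\gamma>0$. The estimate $f'\le C(1-f)$ and the Gaussian tail bound show that $(1+u)u'$ is bounded. The drifts in Eq. (20) are at most $C+1/x$, and the zeroth-order coefficients are bounded above. The usual barrier $\epsilon e^{C(1-s)}(1+x^2)$ therefore applies.

At $x=0$ the same equations give

$$\frac{d\ln k^2}{ds}=\frac32[y'(0)-n'(0)],\qquad 0\le2n'(0)\le y'(0)=2(k^2-\gamma\lambda).$$

Consequently,

$$k\text{ increases with }s,\qquad\gamma\lambda\le k^2,\qquad\beta^{-2}\le k^{-2}\le\beta^{-2}+3(q_{EA}-s)\tag{21}$$

for $s\le q_{EA}$. Equations (19) and (21), and the bound $z\le2\beta$, pass to the Parisi $\gamma$ by approximation. In the limit $z\ge uu'>0$, so $n$ remains well defined.

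Admissibility has two further consequences. First, since $z/f$ increases,

$$f'(x)=\int_x^\infty\frac zf\,ff'\,dx\ge\frac{z}{2f}(1-f^2).$$

This says that $f'/(1-f^2)$ increases, and at $x=0$ it gives $b\le1$. The condition $j'(0)\ge0$ gives $b\ge\pi/4$. Thus, for $x>0$,

$$\operatorname{artanh}f\text{ is convex},\qquad\operatorname{erf}^{-1}f\text{ is concave},\qquad\pi/4\le b\le1.\tag{22}$$

Second, $\Omega=z^2+2W$ satisfies $\Omega'=2n(z^2+W)\ge0$, so $\Omega\ge4k^2$. We have $z'\ge2k^2-z^2/2$ and $(1/R)'=(1+\Omega/R^2)^{1/2}$. For $f=t_a$, the function $\Omega$ equals $4a^2$. Comparison of these differential equations gives

$$z\ge2kt_k,\qquad f'\le\lambda\operatorname{sech}^2kx,\qquad f/t_a\text{ decreases if }a\le k.\tag{23}$$

For the Parisi solution, $z\le2\beta$ and $W(\infty)=0$ imply $\Omega\le4\beta^2$. The same comparison then shows that

$$f/t_\beta\text{ increases to }1.\tag{24}$$

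### B. Field-cooled bounds for different temperatures

In this subsection $X=H+\sqrt qZ$ and $a=H/q>0$. Averages of even functions may be taken with the density $P\propto e^{-x^2/2q}\cosh ax$. Sign changes refer to $x>0$.

**A comparison of slopes.** Let $f$ be admissible with $a\le k$. Let $g$ be odd, bounded and Lipschitz, with $\langle g^2\rangle=\langle f^2\rangle$. Suppose that $g^2-f^2$ changes sign at most once, from positive to negative. We claim that

$$\langle g'^2\rangle\ge\langle f'^2\rangle.\tag{25}$$

Consider the bounded function

$$V=-\frac{(Pf')'}{Pf}=\frac{xR}q+(W-at_aR).$$

Its first term decreases, because $1/(xR)=\int_0^1[f'(\theta x)/f'(x)]\,d\theta$ and $xz$ increases. For the second term, Eqs. (19) and (23) give

$$(W-at_aR)'=-W(z-n-at_a)+aR(t_aR-t_a')\le0.$$

So $V$ decreases, and the sign condition implies $\langle Vg^2\rangle\ge\langle Vf^2\rangle$. Integration by parts gives Picone's identity,

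$$\langle g'^2\rangle-\langle Vg^2\rangle=\langle(g'-Rg)^2\rangle.$$

Its right side is nonnegative and vanishes for $g=f$. This proves Eq. (25).

**Marginality implies $a<k$.** For any admissible $f$,

$$q\langle f'^2\rangle\ge\langle f^2\rangle\quad\Longrightarrow\quad a<k.\tag{26}$$

A stronger estimate for the Parisi solution appears in Ref. [10]. Equation (25) gives a short proof of this version.

Suppose that $a\ge k$. Lowering $H$ increases $\langle f'^2\rangle$ and decreases $\langle f^2\rangle$, so we may take $a=k$. Put $\omega^2=2k^2$. Let $g=\sin\omega x$ for $|\omega x|\le\pi/2$, and $g=\operatorname{sign}x$ otherwise. The ratio $g/f$ decreases, since $(g'f-gf')'=(W-\omega^2)gf\le0$ for $0<\omega x<\pi/2$.

Equation (25), applied to a multiple of $g$, now gives $q\langle g'^2\rangle\ge\langle g^2\rangle$. With $v=\omega^2q$, this reads $(1+v)\langle1-g^2\rangle\ge1$. However, $1-g^2\le e^{-\omega^2x^2}$, and Gaussian integration gives

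$$(1+v)^2\langle1-g^2\rangle^2\le(1+\xi)e^{-\xi}<1,\qquad\xi=\frac{v^2}{1+2v}.$$

This contradiction proves Eq. (26).

**Proof of Eq. (6).** Take $q=q_{min}$ and $f=f(q,\cdot)$. By Eqs. (16) and (26), $a<k$. By Eq. (22), both $f_L-f$ and $f-f_G$ change sign at most once, from positive to negative.

Equation (25) gives $\langle f_L'^2\rangle\ge1$. Thus $q$ satisfies both relations in Eq. (3) at the temperature $1/c_L$. That temperature cannot exceed $T_{AT}(H)$, so $q\ge q^{PaT}_{min}(H)$.

Suppose next that $\langle f_G'^2\rangle>1$. Then Eq. (26) applies to $f_G$. Equation (25), with $f_G$ as the admissible function, gives $1=\langle f'^2\rangle\ge\langle f_G'^2\rangle$, a contradiction. Hence $\langle f_G'^2\rangle\le1$ and $q\le q_G(H)$.

**Proof of Eqs. (8) and (9).** Put $d=f-f_L$. Since $\langle f^2-f_L^2\rangle=0$, the single sign change gives $\langle wd\rangle\ge0$ for any odd $w$ such that $w/(f+f_L)$ increases.

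This condition holds for $w=x$ and $w=ax-t_a$, which are nonnegative and convex on $x>0$, while $f+f_L$ is concave. It also holds for $w=t_a$, because Eqs. (23) and (26) apply to both $f$ and $f_L$. The same argument gives $\langle X(f_G-f)\rangle\ge0$. As $d$ is odd, $\langle d\rangle=\langle t_ad\rangle$. Therefore

$$0\le\langle d\rangle\le a\langle Xd\rangle,\qquad0\le\langle Xd\rangle\le\delta.$$

Gaussian integration by parts gives $\langle d'\rangle=\langle Xd\rangle/q-a\langle d\rangle$. Equations (8) and (9) now follow from Eqs. (6) and (17).

### C. Zero-field-cooled bounds for different fields

At $s=q_{EA}$ we must control the distribution function $F$ of $|X_s|$. We compare it with a family $F_\theta$ whose quantiles increase strictly with $\theta$, at a velocity $c_\theta(x)$.

For each probability $r\in(0,1)$, let $\theta(r)$ be the parameter at which $F_\theta$ and $F$ have the same $r$-quantile. We call $\theta(r)$ the *profile* of $F$. The profile decreases exactly when every difference $F_\theta-F$ changes sign at most once, from positive to negative. An increasing profile corresponds to the opposite order of signs.

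Two operations preserve monotonicity of the profile.

(i) *A diffusion that maps the family into itself.* The difference $F_\theta-F$ obeys a linear parabolic equation and vanishes at $x=0$. By the variation-diminishing property [18], it acquires no new sign changes, and its signs keep their order. Inequalities between $F$ and $F_\theta$ are preserved as well.

(ii) *A flow $\dot x=w(x)$, with $w$ odd.* Each quantile follows the flow, so $\dot\theta=w(x)/c_\theta(x)$. At equal $\theta$, a larger $r$ has a larger $x$. Comparison of these scalar equations shows that a decreasing profile is preserved if $w/c_\theta$ decreases with $x$. An increasing profile is preserved if this ratio increases.

We build Eq. (15) by alternating these operations on a fine grid $s_i$. The drift is bounded, Lipschitz in $x$, and continuous in $s$ outside a countable set. The construction therefore converges by Gronwall's inequality, and the sign conditions pass to the limit. For $H=0$, we start at $s=\epsilon$ from $\epsilon^2+\sqrt\epsilon Z$ and let $\epsilon\to0$.

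**Comparison with a larger uniform field.** Take the family $|\eta+\sqrt sZ|$, with parameter $\eta$ and velocity $t_{\eta/s}$. We claim that the profile decreases and satisfies

$$H\le\eta(r)\le k(s)\,s.\tag{27}$$

At $s=q_{min}$ it equals $H$, and the claim follows from Eq. (26).

Free diffusion from $s_i$ to $s_{i+1}$ maps the family at $s_i$ to the family at $s_{i+1}$ without changing $\eta$. It preserves the monotonicity and the bounds on the profile. Next apply the outward flow $w=\gamma f$, evaluated at $s=s_{i+1}$, for the time $(s_{i+1}^2-s_i^2)/(2s_{i+1})$. This time equals the grid spacing up to second order. As long as $\eta\le ks$, Eq. (23) shows that $w/t_{\eta/s}$ decreases with $x$. Its value at $x=0$, together with Eq. (21), gives

$$2\eta\dot\eta\le2\gamma\lambda s\le2k^2s.$$

Since $k$ increases with $s$, the step ends with $\eta\le k(s_{i+1})s_{i+1}$. This proves the claim.

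**Comparison with the Nishimori family.** Now take $|\beta v+\sqrt vZ|$, with parameter $v>0$. By Eq. (18), its velocity is $c_v=(\beta t_\beta+x/v)/2$. We claim that this profile increases.

The initial field $H+\sqrt{q_{min}}Z$ is a member of the family dilated by the factor $\beta q_{min}/H$. This factor exceeds one by Eqs. (21) and (26). Dilation is the flow $w=x$, and $x/c_v$ increases. So the initial profile increases.

The family is the law at time $v$ of the absolute value of a diffusion with drift $\beta t_\beta$, started at zero. This diffusion only shifts $v$, so operation (i) applies. After a step of length $\epsilon$, members with $v\le\epsilon$ satisfy $F_v\ge F$ and produce no sign change. The remaining drift is $w=\gamma f-\beta t_\beta$, for which

$$\frac w{c_v}=-2\,\frac{\beta-\gamma f/t_\beta}{\beta+x/(vt_\beta)}.$$

By Eq. (24), the numerator is nonnegative and decreasing. The denominator increases. Hence $w/c_v$ increases, which proves the claim.

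**Proof of Eq. (7).** Put $\sigma=\operatorname{sech}^2\beta x$. At $s=q_{EA}$, Eq. (16) reads $\langle\sigma\rangle=1-q_{EA}$ and $\langle\sigma^2\rangle=T^2$. If $F_\theta-F$ changes sign at $x_0$, integration by parts gives

$$\langle\sigma^2\rangle_\theta-\langle\sigma^2\rangle-2\sigma(x_0)\big[\langle\sigma\rangle_\theta-\langle\sigma\rangle\big]=2\int_0^\infty(F_\theta-F)\,[\sigma-\sigma(x_0)]\,|\sigma'|\,dx.\tag{28}$$

The right side is nonnegative for the first family and nonpositive for the second. If either moment is matched, a sign change occurs unless the distributions coincide.

In the first family, Eq. (27) allows us to choose $\eta$ with $\langle\sigma\rangle_\eta=1-q_{EA}$. Then $q_{EA}=q_{RS}(T,\eta)$, and Eq. (28) gives $\langle\sigma^2\rangle_\eta\ge T^2$. The point $(T,\eta)$ thus satisfies Eq. (3). Hence $\eta\le H_{AT}(T)$ and $q_{EA}\le q^{PaT}_{EA}(T)$.

In the second family, choose $v$ with $\langle\sigma^2\rangle_v=T^2$. After rescaling by $\beta$, this is the distribution in Eq. (5). Equation (28) gives $1-q_N\ge1-q_{EA}$, which completes the proof.

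### D. Field scaling

Call $(f,H,q)$ *marginal* if $f$ is admissible, $\langle f^2\rangle=q$ and $\langle f'^2\rangle=1$, with $X=H+\sqrt qZ$. Each of the three overlaps in Eq. (6) belongs to such a triple. The field estimates below use nothing else, so they are uniform in temperature.

**Weak fields.** Let $\alpha_i$ be the coefficients of $f(H+\sqrt qZ)$ in the orthonormal Hermite basis. Then $\sum\alpha_i^2=\sum i\alpha_i^2=q$, so

$$\alpha_0^2=\sum_{i\ge2}(i-1)\alpha_i^2.\tag{29}$$

We first note that $q\to0$ uniformly as $H\to0$. Otherwise $\alpha_0\le2H/\sqrt{2\pi q}$ would tend to zero along a sequence with $q$ bounded below. Equation (29) would force $f-\alpha_1Z\to0$ in mean square. Since $|f|\le1$, this requires $\alpha_1\to0$, and thus $q\to0$.

Equation (22) and concavity give $t_\lambda\le f\le\lambda x$ for $x>0$. Together with $\langle f^2\rangle=q$ and $H<\lambda q$, this yields $\lambda=1+O(q)$. Also, $1\ge W/W(0)\ge f'/\lambda\ge1-f^2$. Integration of $f''=-Wf$ then gives, uniformly on the real line,

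$$f'=\lambda-b\lambda^3x^2+O(x^4).\tag{30}$$

Hence $\alpha_0=H[1+O(q)]$. The right side of Eq. (29) is a squared seminorm of $f$, bounded by $q\langle f'^2\rangle$. For the cubic term of $f$ it equals $(b\lambda^3/3)^2(12q^3+18H^2q^2)$, and for the remainder it is $O(q^5)$. Equation (30) also gives $\operatorname{Var}f'=2b^2q^2+O(q^3)$. Therefore

$$H^2=\tfrac43b^2q^3[1+O(q)],\qquad\langle f'\rangle=1-b^2q^2+O(q^3).\tag{31}$$

This proves Eq. (10), with $b$ evaluated at $s=q_{min}$.

Throughout the interval in Eq. (6), $H^2=O(q^3)$. Parseval's identity and $\alpha_1=\sqrt q\langle f'\rangle$ then give $\langle f_L'\rangle,\langle f_G'\rangle=1+O(q^2)$. It follows that $\delta/q=\langle f_G'-f_L'\rangle+a\langle f_G-f_L\rangle=O(q^2)$. Both sides of Eq. (8) are thus $1+O(p^2)$.

**Strong fields.** For a marginal triple with $H\ge1$, we have $P(x)\le\phi(H)\cosh kx$. Both $f'/\lambda$ and $1-f^2$ are at most $\operatorname{sech}^2kx$, and $k/\lambda$ is bounded below. Marginality then gives $1\le C\lambda\phi(H)$ and $1-q\le C\phi(H)/\lambda$.

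It follows that $P(x/\lambda)/\phi(H)\to1$ as $H\to\infty$. By dominated convergence,

$$\langle f'\rangle\sim2\phi(H),\qquad1\sim\phi(H)\int f'^2dx,\qquad1-q\sim\phi(H)\int(1-f^2)\,dx.\tag{32}$$

The product of the two integrals is $8/3$ for the hyperbolic tangent and $8/\pi$ for the error function. With Eq. (6), this proves Eq. (11).

On the interval in Eq. (6), the same calculation shows that $c_L$ and $c_G$ are of order $1/\phi(H)$. Hence $\delta=O(\phi(H)^3)$, and both sides of Eq. (8) are asymptotic to $2\phi(H)$.

**Temperatures near $T_g$.** Both bounds in Eq. (7) equal $\langle\tanh^2Y\rangle$ for a Gaussian $Y$ with $\langle\operatorname{sech}^4Y\rangle=T^2$. Its mean and variance are $O(\tau)$. For $q_N$ this follows from Eq. (5). On the AT line it follows from $q\le1-T^2$ and Eq. (26).

Replace $Y$ by a centered Gaussian with the same second moment $\nu$. This changes both averages by $O(\tau^4)$, since a random sign and $Z$ have the same first three moments. The condition on $\langle\operatorname{sech}^4Y\rangle$ thus fixes $\nu$, and with it the overlap, to within $O(\tau^4)$. Expansion gives

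$$T^2=1-2\nu+7\nu^2+O(\tau^3),\qquad q=\nu-2\nu^2+O(\tau^3)=\tau+\tau^2+O(\tau^3).$$

This proves the first part of Eq. (12).

On the AT line $b=1$, so Eq. (31) gives $H_{AT}^2=\frac43\tau^3[1+O(\tau)]$. Hence $p=\tau h^{2/3}[1+O(\tau)]$. Inside the phase, Eq. (21) gives $b=1+O(\tau)$. Equations (10) and (12) now yield

$$\chi_{FC}-\chi_{ZFC}=\tau^2(1-h^{4/3})+O(\tau^3),$$

which proves Eq. (13).

**Low temperatures.** The symmetrized density in Eq. (5) is proportional to $e^{-x^2/2v}\cosh x$. Removing the decreasing Gaussian factor can only increase the ratio $\langle\operatorname{sech}^2\rangle/\langle\operatorname{sech}^4\rangle$. Therefore

$$\frac{1-q_N}{T^2}\le\frac{\int\operatorname{sech}x\,dx}{\int\operatorname{sech}^3x\,dx}=2.$$

At fixed $H$, the left side of the inequality in Eq. (3) diverges as $T\to0$, so $H_{AT}\to\infty$. Equation (32), with $f=t_\beta$, gives $\phi(H_{AT})\sim3T/4$ and $1-q^{PaT}_{EA}\sim3T^2/2$. This completes Eq. (12).

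For fixed $0<h<1$, the susceptibility $\chi_{FC}\sim2\phi(hH_{AT})$ dominates $\chi_{ZFC}=O(T)$. The denominator of Eq. (2) tends to one, and Eq. (14) follows.

These bounds can be compared with the published estimates in Ref. [7]. The zero-field value $\chi_{ZFC}/T\to1.60\pm0.01$ lies in the range of Eq. (12). The low-temperature relation $H^2\simeq2q_{min}^3/(3\times0.743)$ corresponds to $b\approx0.82$, within the range $0.785\ldots\le b\le1$. The deviations of $q_{min}$ and $q_{EA}$ from their PaT values reported there have the signs required by Eqs. (6) and (7).

## IV. Conclusion

The Parisi-Toulouse overlaps are exact outer bounds on the overlap distribution of the SK model at all temperatures and fields below the AT line. Two further Gaussian calculations give inner bounds. The temperature dependence of the field-cooled response and the field dependence of the zero-field-cooled response are thereby limited in the whole phase, without a series expansion.

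The $H/H_{AT}$ scaling proposed in Ref. [4] holds near $T_g$, with a uniform error of order $1-T/T_g$. Its scaling function in the SK model is $1-h^{4/3}$, in place of the $1-h^{2/3}$ implied by the empirical assumptions. At low temperature the curves do not collapse, although $\ln S/\ln T$ still tends to a function of $h$ alone, namely $h^2$. Whether real Heisenberg spin glasses follow these laws remains an experimental question.
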